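# A sharp Kiefer–Wolfowitz theorem for $k$-monotone densities

Claude

*Autonomous unpublished manuscript*

**Abstract:** Balabdaoui and Wellner [*IMS Lecture Notes Monogr. Ser.* **55** (2007) 1–31] bounded the uniform distance between the empirical distribution function and the integrated least squares estimator of a strictly convex density by a multiple of $(n^{-1}\log n)^{3/5}$. They conjectured the bound $(n^{-1}\log n)^{(k+1)/(2k+1)}$ for $k$-monotone densities, for both least squares and maximum likelihood. We prove this conjecture for every $k$ and show that the rate is exact: the normalized distance converges almost surely to a positive constant, which we identify and which is the same for both estimators. For compactly supported densities the result holds on the whole half-line. The method also proves the "gap conjecture", that the knots near a fixed point are $O_p(n^{-1/(2k+1)})$ apart. The proofs rest on a uniqueness theorem for an obstacle problem of order $2k$ and on the functional limit law of Deheuvels and Mason [*Ann. Probab.* **20** (1992) 1248–1287].

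## 1. Introduction: the monotone and convex cases

Let $X_1,X_2,\ldots$ be i.i.d. with a bounded decreasing density $f$ on $(0,\infty)$ and distribution function $F$. Write $\mathbb F_n$ for the empirical distribution function and $\alpha=\inf\{t:F(t)=1\}$. Kiefer and Wolfowitz [17] showed that if $\alpha<\infty$ and $F$ is smooth and strictly curved, then $\mathbb F_n$ is very close to its least concave majorant. In the form given in [2], the uniform distance is $O((n^{-1}\log n)^{2/3})$ almost surely. Durot and Tocquet [12] found this order to be exact in monotone regression, and Durot and Lopuhaä [11] extended the upper bound to a general class of monotone models.

For convex densities the known result concerns the least squares estimator $\widetilde F_n$ of Groeneboom, Jongbloed and Wellner [16].

**Theorem 1.1** (Balabdaoui–Wellner [2]). *Let $f$ be convex, let $\tau<\alpha$, and let $f''$ be continuous and positive on $[0,\tau]$. Then*

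$$\sup_{0\le t\le\tau}|\widetilde F_n(t)-\mathbb F_n(t)|=O((n^{-1}\log n)^{3/5})\qquad\text{almost surely,}\tag{1}$$

*and the primitive of $\widetilde F_n-\mathbb F_n$ is $O((n^{-1}\log n)^{4/5})$ uniformly on $[0,\tau]$.*

The proof in [2] uses an analogue of Marshall's lemma [10] which is not available in full for the maximum likelihood estimator. The authors asked for a maximum likelihood version of (1) and for the exact order. They also conjectured that the exponent for $k$-monotone densities is $(k+1)/(2k+1)$. The maximum likelihood case was still listed as open in [5], even for $k=2$. For log-concave densities, Dümbgen and Rufibach [9] obtained $o_p(n^{-1/2})$.

For $k\ge3$ even the pointwise rates have been conjectural. The limit theory in [3] needs the knots near a fixed point to be $O_p(n^{-1/(2k+1)})$ apart, and derives this from a conjecture on Hermite splines. Balabdaoui, Foucart and Wellner [1] disproved the spline conjecture and left the order of the gaps open. The closest unconditional results we know are the Hellinger rate of Gao and Wellner [13] and the uniform bounds of Lebair and Shen [18] for estimators with prescribed knots.

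Our goal is to prove the conjecture of [2], with the exact constant, and the gap conjecture. We use neither Marshall's lemma nor spline interpolation. Instead we magnify the estimator around a point of large error and identify the limit.

Several ideas come from elsewhere. Combining magnification with a Liouville theorem goes back to Gidas and Spruck [14], and we select the point by the doubling lemma of Poláčik, Quittner and Souplet [20]. Weighted energy estimates for problems of higher order were used by Bernis [6]. Our limit problem is a deterministic counterpart of the "invelope" of [15] and [3].

## 2. The $k$-monotone case

Fix $k\ge1$ and put $e_t(x)=(t-x)^{k-1}1_{[x\le t]}/(k-1)!$. Note that

$$e_t(x)\le 2^{k-1}e_t(y/2)\qquad\text{for }x\ge0,\ 0<y\le t.\tag{2}$$

Let $\mathcal M_k$ be the cone of mixtures $\int e_t\,d\mu(t)$, where $\mu$ is a nonnegative measure on $(0,\infty)$. From now on $f=\int e_t\,d\mu(t)$ is a bounded density. Thus $(-1)^kf^{(k)}=\mu$ in the sense of distributions. We write $q=(-1)^kf^{(k)}$ where this derivative exists.

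The maximum likelihood estimator (MLE) maximizes $\int\log g\,d\mathbb F_n$ over the densities in $\mathcal M_k$. The least squares estimator (LSE) minimizes $\frac12\int g^2-\int g\,d\mathbb F_n$ over $\mathcal M_k\cap L_2$. Let $f_n$ denote either one, and let $F_n(t)=\int_0^tf_n$. For $k=1$ they coincide, and we then use the least squares description. Set

$$u_n=f_n-f,\qquad E_n=F_n-\mathbb F_n,\qquad W_n=\mathbb F_n-F,$$

and define

$$D_n(t)=\int e_t\,w_n\,dE_n,\qquad w_n\,dE_n\equiv\begin{cases}f_n\,dx-d\mathbb F_n&\text{(LSE, }w_n=1),\\ dx-d\mathbb F_n/f_n&\text{(MLE, }w_n=1/f_n).\end{cases}$$

By [4], $f_n=\int e_t\,d\nu_n(t)$ for a measure $\nu_n$ with finitely many support points, called *knots*, and

$$D_n\ge0\ \text{ on }[0,\infty),\qquad D_n=0\ \text{ at every knot.}\tag{3}$$

We work under one of two hypotheses.

**H1.** $I=[\sigma,\tau]$ with $0\le\sigma\le\tau<\alpha$. The derivative $f^{(k)}$ exists in a neighborhood of $I$ in $[0,\infty)$, and $q$ is continuous and positive at each point of $I$.

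**H2.** $I=[0,\infty)$ and $\alpha<\infty$. The derivative $f^{(k)}$ exists on $(0,\alpha)$, and $q$ extends to a continuous positive function on $[0,\alpha]$.

For $k=2$ and $\sigma=0$, H1 is the hypothesis of Theorem 1.1, with $f''$ read as an ordinary two-sided derivative at $\tau$. H2 is the analogue of the setting of [17]. Under H2,

$$f(\alpha-s)=\mu(\{\alpha\})\frac{s^{k-1}}{(k-1)!}+(q(\alpha)+o(1))\frac{s^k}{k!}\qquad\text{as }s\downarrow0.\tag{4}$$

In both cases let

$$\beta_k(F,I)=\inf_{t\in I,\ t<\alpha}\frac{q(t)}{f^{k+1}(t)}\in(0,\infty),\qquad h_n=(n^{-1}\log n)^{1/(2k+1)}.$$

For $\xi\in L_2(\mathbb R)$, let $V_\xi$ be the minimizer of

$$\Phi_\xi(V)=\frac12\int_{\mathbb R}(V^{(k)}+\xi)^2+\int_{\mathbb R}V\qquad\text{over }V\ge0,\ V\in L_1,\ V^{(k)}\in L_2,$$

and put $\kappa_k=\sup\{|V_\xi^{(k-1)}(0)|:\|\xi\|_2\le1\}$. Lemma 4.5 shows that $V_\xi$ is well defined, that $0<\kappa_k<\infty$, and that $\kappa_1=3/8$. Clearly $V_0=0$.

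**Theorem 2.1.** *Let $k\ge1$. Suppose that H1 holds with $\sigma<\tau$, or that H2 holds. Then, for both the MLE and the LSE, almost surely*

$$\lim_{n\to\infty}\Big(\frac n{\log n}\Big)^{\frac{k+1}{2k+1}}\sup_{t\in I}|F_n(t)-\mathbb F_n(t)|=\Big(\frac2{2k+1}\Big)^{\frac{k+1}{2k+1}}\frac{\kappa_k}{\beta_k(F,I)^{1/(2k+1)}}.\tag{5}$$

In particular $\sqrt n\sup_I|F_n-\mathbb F_n|\to0$ almost surely. For $k=1$ the limit in (5) is $(3/(128\beta_1))^{1/3}$. Part (iii) of the next theorem contains the second assertion of Theorem 1.1.

**Theorem 2.2.** *Suppose that H1 holds with $\sigma<\tau$, and let $0\le j\le k-1$. Almost surely:*

*(i) the longest subinterval of $I$ free of knots has length $O(h_n)$;*

*(ii) if $\sigma>0$, then $\sup_I|f_n^{(j)}-f^{(j)}|=O(h_n^{k-j})$;*

*(iii) for the LSE, $\sup_I|D_n^{(j)}|=O(h_n^{2k-j})$.*

At a fixed point the logarithm disappears.

**Theorem 2.3** (Gap conjecture). *Suppose that H1 holds for $I=\{x_0\}$ with $x_0>0$, and let $b_n=n^{-1/(2k+1)}$. For both estimators and every fixed $N$, the $N$-th knot on either side of $x_0$ is at distance $O_p(b_n)$ from $x_0$. Moreover $E_n(x_0)=O_p(b_n^{k+1})$ and*

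$$f_n^{(j)}(x_0)-f^{(j)}(x_0)=O_p(n^{-(k-j)/(2k+1)}),\qquad 0\le j\le k-1.$$

These are the rates of the minimax lower bounds in [4]. Below, $C$ is a constant that does not depend on $n$ and may change from line to line, and $\operatorname{osc}_Kg=\sup_{x,y\in K}|g(x)-g(y)|$.

**Main steps, proof of Theorem 2.1:**

**A.** We restrict attention to an event of probability one on which the following hold, A2 and A3 for all large $n$.

- A1. $\sup_{[0,T]}|E_n|\to0$ for every $T<\infty$ (Lemma 4.6).
- A2. $|W_n(t)-W_n(s)|\le C\{((F(t)-F(s))n^{-1}\log n)^{1/2}+n^{-1}\log n\}$ for all $s<t$. This follows from Bernstein's inequality on the grid $F^{-1}(i/n)$, monotonicity, and the Borel–Cantelli lemma.
- A3. $|W_n|\le C\{\epsilon_n(F(1-F))^{1/2}+n^{-1}\log n\}$, where $\epsilon_n=(n^{-1}\log\log n)^{1/2}$. This is Csáki's theorem [7] where $F(1-F)\ge n^{-1}\log n$, and follows from A2 elsewhere.
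- A4. Write $W_n=n^{-1/2}\mathbb U_n\circ F$, with $\mathbb U_n$ the uniform empirical process, and let
$$Z_{n,p}(y)=\frac{\mathbb U_n(p+h_ny)-\mathbb U_n(p)}{(2h_n\log(1/h_n))^{1/2}},\qquad |y|\le R.$$
For each integer $R\ge1$ and each nondegenerate interval $J\subset[0,1]$ with rational endpoints, the set $\{Z_{n,p}:p\in J\cap[Rh_n,1-Rh_n]\}$ converges to the compact set $\{y\mapsto\int_0^y\zeta:\int_{-R}^R\zeta^2\le1\}$. The convergence is in the Hausdorff distance for the uniform norm. This is the law of Deheuvels and Mason [8] with bandwidth $2Rh_n$; see Mason [19] for general $J$.

**B.** If the rescaled error is bounded and the rescaled empirical process converges, then the rescaled error converges. This is made precise in Propositions 2.4 and 2.5.

**C.** If the error were of larger order than $h_n^{k+1}$, the empirical process would be negligible on the corresponding scale. Step **B** would then give the limit $0$, a contradiction.

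**D.** On the scale $h_n$, step **B** and A4 identify the constant.

To state **B**, let $L_n\to0$ and $t_n\to t_0$. Assume that H1 holds for $\{t_0\}$, or that H2 holds and $t_0\in[0,\alpha]$. With $q_0=q(t_0)$, put

$$E_n^*(x)=\frac{E_n(t_n+L_nx)}{q_0L_n^{k+1}},\qquad W_n^*(x)=\frac{W_n(t_n+L_nx)-W_n(t_n)}{q_0L_n^{k+1}}.$$

**Proposition 2.4.** *Suppose that either*

*(a) $t_n/L_n\to\infty$, $(\alpha-t_n)/L_n\to\infty$, $\Omega=\mathbb R$ and $\xi\in L_2(\mathbb R)$; or*

*(b) $t_n=0$, $\Omega=(0,\infty)$ and $\xi=0$.*

*Suppose there is an $A<\infty$ such that, for every compact $K\subset\overline\Omega$,*

$$\limsup_n\sup_K|E_n^*|\le A,\qquad \sup_{x\in K}\Big|W_n^*(x)-\int_0^x\xi\Big|\to0.$$

*Then $E_n^*\to V_\xi^{(k-1)}$ locally uniformly on $\overline\Omega$.*

This statement is deterministic: it holds for any sequence of samples.

**Proposition 2.5.** *Suppose that H2 and A3 hold, $L_n\to0$, $h_n=O(L_n)$, and $\sup_{[0,\alpha]}|E_n|=O(L_n^{k+1})$. Then for every $M<\infty$,*

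$$\sup_{t\ge\alpha-ML_n}|E_n(t)|=o(L_n^{k+1}).$$

In both propositions $n$ may run through a subsequence.

*Proof of Theorem 2.1 assuming B.* First the rate. Let $Q_n=|E_n|^{1/(k+1)}$. By A2, if $L_n/h_n\to\infty$, then

$$\operatorname{osc}_JW_n=o(L_n^{k+1})\quad\text{uniformly over intervals }J\text{ of length }O(L_n).\tag{6}$$

Under H1 we claim that

$$Q_n(x_n)=O(h_n)\qquad\text{whenever }\operatorname{dist}(x_n,I)\to0.\tag{7}$$

Suppose instead that $Q_n(x_n)/h_n\to\infty$ along a subsequence. By A1 there are $R_n\to\infty$ with $R_n\sup_{[0,\tau+2]}Q_n\to0$. Lemma 4.4 gives $t_n$ and $L_n=Q_n(t_n)\ge Q_n(x_n)$ such that $|t_n-x_n|\le R_nL_n\to0$ and $Q_n\le2L_n$ within distance $R_nL_n$ of $t_n$.

Pass to a subsequence along which $t_n\to t_0\in I$ and $t_n/L_n$ either tends to infinity or stays bounded. By (6), Proposition 2.4 applies with $\xi=0$: use (a) in the first case, and (b), centered at $0$, in the second. Either way $E_n(t_n)=o(L_n^{k+1})$. This contradicts the definition of $L_n$ and proves (7).

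Under H2, let $L_n=\sup_{[0,\alpha]}Q_n$, which tends to $0$ by A1. Choose $t_n\in[0,\alpha]$ with $Q_n(t_n)\ge L_n/2$. If $L_n/h_n\to\infty$ along a subsequence, we get the same contradiction. The only new case is $\alpha-t_n=O(L_n)$, and Proposition 2.5 covers it. Hence $\sup_{[0,\alpha]}|E_n|=O(h_n^{k+1})$.

Now the constant. Let $t_0$ be a point with $f(t_0)>0$, where $f(\alpha)$ means $f(\alpha-)$. Define $\lambda$ by

$$\lambda^{2k+1}=\frac{2f(t_0)}{(2k+1)q_0^2},\qquad\text{so that}\qquad q_0\lambda^{k+1}=\Big(\frac2{2k+1}\Big)^{\frac{k+1}{2k+1}}\Big(\frac{f^{k+1}(t_0)}{q_0}\Big)^{\frac1{2k+1}}.\tag{8}$$

Take $L_n=\lambda h_n$ and $t_n\to t_0$ as in case (a). Since $\log(1/h_n)\sim(\log n)/(2k+1)$, we have

$$W_n^*(x)=(1+o(1))(\lambda f(t_0))^{-1/2}Z_{n,F(t_n)}(y_n(x)),$$

where $y_n(x)=(F(t_n+L_nx)-F(t_n))/h_n\to\lambda f(t_0)x$ locally uniformly. This change of scale preserves the $L_2$ norm of the derivative. So A4 and a diagonal argument give two facts.

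- Every subsequence has a further subsequence along which $W_n^*\to\int_0^\cdot\xi$ locally uniformly, for some $\xi$ with $\|\xi\|_2\le1$.
- If $0<t_0<\alpha$, then every such $\xi$ arises as the limit of the whole sequence, for a suitable choice of $t_n\to t_0$.

In either situation the rate just proved allows us to apply Proposition 2.4(a), which yields

$$|E_n(t_n)|/h_n^{k+1}\to q_0\lambda^{k+1}|V_\xi^{(k-1)}(0)|.\tag{9}$$

Use the second fact, and take the supremum over $\xi$ and over $t_0<\alpha$ in the interior of $I$. This shows that the lower limit in (5) is at least the right side.

For the upper limit, let $t_n\in I$ be arbitrary and pass to subsequences. There are four cases.

- If $t_n=O(h_n)$, then $E_n(t_n)=o(h_n^{k+1})$ by A3 and Proposition 2.4(b) with $L_n=h_n$.
- If $(\alpha-t_n)_+=O(h_n)$, the same holds by Proposition 2.5.
- If we are in case (a) with $f(t_0)=0$, then A2 gives $W_n^*\to0$ for $L_n=h_n$, and again $E_n(t_n)=o(h_n^{k+1})$.
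- If we are in case (a) with $f(t_0)>0$, the first fact, (8) and (9) give the required bound. □

*Proof of Theorem 2.2 assuming B.* On a neighborhood of $I$ we have $(-1)^ku_n^{(k)}=\nu_n-q\,dx$, with $q$ bounded above and below by positive constants. Fix $\ell$, and let $J\subset(0,\infty)$ be any interval of length $\ell h_n$ that meets $I$. By (7) and A2, for large $n$,

$$\operatorname{osc}_J(F_n-F)\le C(1+\sqrt\ell)h_n^{k+1},$$

with $C$ independent of $\ell$ and $J$. Lemma 4.1(ii), with $\ell$ large, gives (i), and Lemma 4.1(i) gives (ii). For the LSE, $D_n^{(k-1)}=E_n$, so (iii) follows from (i), (3) and Lemma 4.2. □

*Proof of Theorem 2.3 assuming B.* Let $S_n(r)=\sup_{|t-x_0|\le r}|W_n(t)-W_n(x_0)|$. The standard maximal inequality for intervals bounds the mean of $S_n(r)$ by $C(r/n)^{1/2}$. Hence $Y_n=b_n^{-k-1}\sum_{i\ge0}2^{-i}S_n(2^ib_n)$ has bounded mean, and

$$S_n(r)\le2Y_nb_n^kr\qquad\text{for }r\ge b_n.$$

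Given $\varepsilon>0$, use this and A1 to choose $z$ and constants $\gamma_n\to0$ such that

$$G_n=\Big\{Y_n\le z,\ \sup_{[0,x_0+2]}Q_n\le\gamma_n\Big\}$$

has probability at least $1-\varepsilon$ for large $n$.

Fix $M\ge1$. We claim that there is a $K\ge\max\{1,(2zM)^{1/k}\}$ such that, for all large $n$, on $G_n$,

$$Q_n\le Kb_n\quad\text{on }[x_0-MKb_n,\ x_0+MKb_n].\tag{10}$$

If not, then along a subsequence there are $K_n\to\infty$ with $K_nb_n\to0$, samples in $G_n$, and points $x_n$ with $|x_n-x_0|\le MK_nb_n$ and $Q_n(x_n)>K_nb_n$. Choose $R_n\to\infty$ with $R_n\gamma_n\to0$ and $R_n=o(K_n^k)$. Take $t_n$ and $L_n=Q_n(t_n)>K_nb_n$ from Lemma 4.4. Then $|t_n-x_0|\le(M+R_n)L_n\to0$. Within distance $R_nL_n$ of $t_n$, the oscillation of $W_n$ is at most

$$4z(M+2R_n)K_n^{-k}L_n^{k+1}=o(L_n^{k+1}).$$

Proposition 2.4(a) gives $E_n(t_n)=o(L_n^{k+1})$, a contradiction.

With $L=Kb_n$, it follows that on $G_n$ the oscillation of $F_n-F$ over the interval in (10) is at most $4L^{k+1}$. By Lemma 4.1(ii), each subinterval of length $\ell L$ contains a knot, where $\ell$ depends only on $k$ and $q(x_0)$. Taking $M\ge N\ell$ proves the claim about knots. The other claims follow from (10) and Lemma 4.1(i). □

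Several questions remain open.

- For densities with unbounded support we obtain (5) on every compact interval satisfying H1, but not on $[0,\infty)$.
- We have no closed form for $\kappa_k$ when $k\ge2$, and no limit law for the fluctuations around (5).
- The minimax question in [2] calls for bounds that are uniform in $F$. We do not prove such bounds.

## 3. Convergence of the rescaled estimators

In this section we prove Proposition 2.4, and we assume its hypotheses throughout. Let $c_n=1$ for the LSE and $c_n=f(t_n)$ for the MLE. With $t=t_n+L_nx$, put

$$u_n^*(x)=\frac{u_n(t)}{q_0L_n^k},\qquad V_n(x)=\frac{c_nD_n(t)}{q_0L_n^{2k}},\qquad\omega_n(x)=c_nw_n(t).$$

On bounded subsets of $\Omega$, for large $n$,

$$dE_n^*=u_n^*\,dx-dW_n^*,\qquad dV_n^{(k-1)}=\omega_n\,dE_n^*,\qquad(-1)^ku_n^{*(k)}=\nu_n^*-q_n^*\,dx.\tag{11}$$

Here $q_n^*\to1$ locally uniformly on $\overline\Omega$, and the measure $\nu_n^*\ge0$ is carried by the rescaled knots. By (3), $V_n\ge0$ and $V_n$ vanishes at these knots.

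We say that $V$ *solves the obstacle problem on $\Omega$* if:

- $V\ge0$, the functions $V,\ldots,V^{(k-1)}$ are bounded, and $V^{(k)}$ is locally square integrable in $\Omega$;
- the distribution $\nu\equiv1+(-1)^k(V^{(k)}+\xi)^{(k)}$ is a nonnegative measure on $\Omega$, and $V=0$ on its support.

**Lemma 3.1.** *The functions $u_n^{*(j)}$, $j<k$, are locally bounded in $\Omega$, uniformly in large $n$. Every subsequence has a further subsequence along which, locally uniformly in $\Omega$,*

$$V_n^{(j)}\to V^{(j)}\quad(j<k),\qquad E_n^*\to V^{(k-1)},$$

*where $V$ solves the obstacle problem on $\Omega$. Moreover $u_n^*\to V^{(k)}+\xi$ weakly on compact subsets of $\Omega$.*

*Proof.* If $J$ is a bounded interval with closure in $\Omega$, then (11) gives

$$\limsup_n\sup_{x,y\in J}\Big|\int_x^yu_n^*\Big|\le2A+\|\xi\|_2|J|^{1/2}.$$

By Lemma 4.1(i), the $u_n^{*(j)}$ and $\nu_n^*$ are locally bounded. By Lemma 4.1(ii), there is an $\ell$ such that each such open interval of length $\ell$ contains a rescaled knot for large $n$.

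Next consider the weight for the MLE. We have $f(t_n+L_nx)/f(t_n)\to1$ locally uniformly, and $L_n^k/f(t_n)\to0$. This is clear if $t_0<\alpha$, and follows from (4) if $t_0=\alpha$. As $u_n^*$ is locally bounded, $\omega_n\to1$ locally uniformly in $\Omega$. Now $(-1)^k(1/\omega_n)^{(k)}\ge0$. So Lemma 4.1(i), applied to $1/\omega_n-1$ with $q=0$, shows that

$$(1/\omega_n)^{(j)}\to0\quad\text{locally uniformly},\qquad1\le j\le k-1.\tag{12}$$

For either estimator $\omega_n$ is monotone. Integration by parts in (11) therefore gives $\operatorname{osc}_K(V_n^{(k-1)}-E_n^*)\to0$ on compact intervals $K\subset\Omega$. If $|K|=k\ell$, then $K$ eventually contains $k$ zeros of $V_n$, and Lemma 4.2 gives

$$\limsup_n\sup_K|V_n^{(j)}|\le2A(k\ell)^{k-1-j},\qquad j<k.\tag{13}$$

This bound does not depend on the position of $K$.

For the LSE, $E_n^*=V_n^{(k-1)}$. For the MLE, Lemma 4.3 reads

$$E_n^*=\sum_{j<k}(-1)^j(1/\omega_n)^{(j)}V_n^{(k-1-j)}.$$

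Hence $E_n^*-V_n^{(k-1)}\to0$ locally uniformly, by (12) and (13).

The functions $E_n^*+W_n^*$ are locally bounded and locally equi-Lipschitz. So along a subsequence $E_n^*$ and the $V_n^{(j)}$ converge locally uniformly to continuous limits, $u_n^*$ converges weakly to some $u$, and $\nu_n^*$ converges vaguely to some $\nu\ge0$. By (11), $V^{(k)}=u-\xi$ and $(-1)^ku^{(k)}=\nu-1$. The derivatives of $V$ of order below $k$ are bounded, by (13). Each point of the support of $\nu$ is a limit of rescaled knots, so $V$ vanishes there. □

**Lemma 3.2.** *(i) The only solution of the obstacle problem on $\mathbb R$ is $V_\xi$.*

*(ii) Let $V$ solve the obstacle problem on $(0,\infty)$ with $\xi=0$. If $|V^{(j)}(x)|\le Cx^{k-j}$ for $j\le k$ and almost all $x\in(0,1)$, then $V=0$.*

*Proof.* We first prove a Liouville property. Let $v,\ldots,v^{(k-1)}$ be bounded on $\mathbb R$, and let $v^{(k)}$ be locally square integrable. Suppose that

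$$\int v^{(k)}(\varphi v)^{(k)}\le0\qquad\text{for all }0\le\varphi\in C_c^\infty(\mathbb R).\tag{14}$$

We claim that $v$ is constant.

Take $\varphi=\chi(\cdot/R)^{2k}$, where $R\ge1$ and $\chi$ is smooth with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Then $|\varphi^{(i)}|\le CR^{-1}\varphi^{1/2}$ for $1\le i\le k$. By Leibniz's rule and the Cauchy–Schwarz inequality,

$$\int\varphi\,(v^{(k)})^2\le\frac CR\int\varphi^{1/2}|v^{(k)}|\le\frac C{\sqrt R}\Big(\int\varphi\,(v^{(k)})^2\Big)^{1/2}.$$

Letting $R\to\infty$ gives $v^{(k)}=0$. A bounded polynomial is constant, which proves the claim.

(i) By Lemma 4.5, $V_\xi$ is a solution. Let $V_1,V_2$ be solutions with measures $\nu_1,\nu_2$, and let $v=V_1-V_2$. By mollification we may test the equation $(-1)^kv^{(2k)}=\nu_1-\nu_2$ against $\varphi v$. This gives

$$\int v^{(k)}(\varphi v)^{(k)}=-\int\varphi V_2\,d\nu_1-\int\varphi V_1\,d\nu_2\le0.$$

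So $v$ is constant and $\nu_1=\nu_2$.

This measure is not zero. Otherwise $V_1^{(k)}+\xi$ would be a polynomial of degree $k$, whereas its integrals over unit intervals are bounded. Both $V_1$ and $V_2$ vanish on the support of the measure, so $v=0$.

(ii) Extend $V$ by zero to $\mathbb R$. Let $\zeta\ge0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\varphi_\delta=\varphi\,\zeta(\cdot/\delta)$. Then

$$\int V^{(k)}(\varphi_\delta V)^{(k)}=-\int\varphi_\delta V\le0.$$

By the growth assumption, $(\varphi_\delta V)^{(k)}$ stays bounded near $0$ as $\delta\downarrow0$. Dominated convergence gives (14) for $v=V$. Hence $V$ is constant, and so zero. □

The estimators are inconsistent at the origin, where they may have a spike. The next lemma shows that the spike does not affect the limit.

**Lemma 3.3.** *In case (b), let $\eta_n=\sup_{[0,1]}|W_n^*|$. There is a $C$ such that, for large $n$ and all $0<x\le1$,*

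$$u_n^*(x)\ge-C,\qquad|V_n^{(k-1)}(x)|\le C(x+\eta_n).$$

*Moreover $\limsup_n\sup_{[x,1]}u_n^*\le C$ for each $x\in(0,1)$.*

*Proof.* Write $u_n^*=s_n+p_n$, where $s_n=\int_{(0,1]}e_y\,d\nu_n^*(y)$ is nonnegative and nonincreasing. On $(0,1]$ we have $(-1)^kp_n^{(k)}=-q_n^*$. The derivatives of $p_n$ of order below $k$ at $1$ are the right derivatives of $u_n^*$, which are bounded by Lemma 3.1. So $|p_n|\le C$ on $(0,1]$, and the first claim follows.

For the MLE, $1/\omega_n=1+o(1)+q_0L_n^ks_n/f(0)$ uniformly on $(0,1]$. Let $\bar s_n=s_n$ for the LSE and $\bar s_n=\min(s_n,L_n^{-k})$ for the MLE. In both cases $\bar s_n$ is nonincreasing, $\omega_n$ is monotone with $0<\omega_n\le2$, and

$$\bar s_n/C\le\omega_ns_n\le C\bar s_n.$$

Since $V_n^{(j)}(0)=0$ for $j<k$, (11) and integration by parts give

$$\Big|V_n^{(k-1)}(x)-\int_0^x\omega_ns_n\Big|\le C(x+\eta_n).\tag{15}$$

Let $T\le1$ be a rescaled knot. Integrating (15) $k-1$ times and using $V_n(T)=0$, we get $\int_0^Te_T\bar s_n\le CT^{k-1}(T+\eta_n)$. As $\bar s_n$ is nonincreasing,

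$$\int_0^T\bar s_n\le2\int_0^{T/2}\bar s_n\le C(T+\eta_n).\tag{16}$$

Now let $x\le1$ be arbitrary. Let $T_-$ be the last rescaled knot in $(0,x]$, or $0$ if there is none. If $(x,1]$ contains no knot, then $s_n=0$ on $(T_-,x]$. Otherwise let $T_+$ be the first knot in $(x,1]$. By (2) and (16), on $(T_-,x]$,

$$\bar s_n\le2^{k-1}\bar s_n(T_+/2)\le C(1+\eta_n/x).$$

Combining this with (16) at $T_-$ gives $\int_0^x\bar s_n\le C(x+\eta_n)$ for all $x\le1$. The second claim now follows from (15). The third follows from $\bar s_n(x)\le C(1+\eta_n/x)$ and $\eta_n\to0$. □

*Proof of Proposition 2.4.* In case (a), Lemmas 3.1 and 3.2(i) show that every subsequential limit $V$ equals $V_\xi$. Hence $E_n^*\to V_\xi^{(k-1)}$ and $V_n^{(j)}\to V_\xi^{(j)}$ for $j<k$, locally uniformly.

In case (b), Lemma 3.3 and $V_n^{(j)}(0)=0$ show that every subsequential limit satisfies the growth condition of Lemma 3.2(ii). So $E_n^*\to0$ locally uniformly on $(0,\infty)$. Finally, $E_n^*(x)+W_n^*(x)+Cx$ vanishes at $0$ and is nondecreasing on $[0,1]$, by Lemma 3.3. Therefore $\limsup_n\sup_{[0,\delta]}|E_n^*|\le C\delta$ for every $\delta\le1$, and the convergence is uniform up to $0$. □

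## 4. Appendix 1: technical lemmas

**Lemma 4.1.** *Let $J$ be an open interval of length $r$, and let $J'$ be its closed middle half. Suppose that $(-1)^ku^{(k)}=\nu-q\,dx$ on $J$, where $\nu\ge0$ and $0\le\underline q\le q\le\overline q$. Suppose also that $|\int_x^yu|\le A$ for all $x,y\in J$. Then, with $C$ depending only on $k$:*

*(i) the quantities $r^j\sup_{J'}|u^{(j)}|$ for $j<k$, $r^{k-1}\nu(J')$, and the total variation of $u$ on $J'$ are all at most $C(A/r+\overline qr^k)$;*

*(ii) if $\nu(J)=0$, then $\underline q\,r^{k+1}\le CA$.*

*Proof.* By scaling we may take $r=1$. Let $\varphi\ge0$ be smooth, supported in $J$, and equal to $1$ on $J'$. Integration by parts gives

$$\Big|\int\varphi\,d\nu-\int\varphi q\Big|=\Big|\int u\varphi^{(k)}\Big|\le CA.$$

This proves (ii) and the bound on $\nu(J')$. So the variation of $u^{(k-1)}$ on $J'$ is at most $C(A+\overline q)$. Hence $u=P+v$ on $J'$, where $P$ is a polynomial of degree below $k$, and $v,\ldots,v^{(k-1)}$ are bounded by $C(A+\overline q)$. Then $\sup_{x,y\in J'}|\int_x^yP|\le C(A+\overline q)$. The left side is a norm on the polynomials of degree below $k$, and (i) follows. □

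**Lemma 4.2.** *Let $D$ be a $(k-1)$-fold integral of a bounded function $D^{(k-1)}$. If $D$ has $k$ distinct zeros in an interval $K$, then*

$$\sup_K|D^{(j)}|\le|K|^{k-1-j}\operatorname{osc}_KD^{(k-1)},\qquad j<k.$$

*Proof.* This is clear for $k=1$. For $k\ge2$, Rolle's theorem gives each of $D,\ldots,D^{(k-2)}$ at least two zeros in $K$. Thus $D^{(k-1)}$ has mean zero over some subinterval, which proves the case $j=k-1$. The other cases follow by integrating from the zeros. □

**Lemma 4.3.** *For the MLE with $k\ge2$, using right-continuous derivatives,*

$$E_n=\sum_{j=0}^{k-1}(-1)^jf_n^{(j)}D_n^{(k-1-j)}.$$

*Proof.* Both sides vanish at $0$. The differential of the right side telescopes to

$$f_n\,dD_n^{(k-1)}+(-1)^{k-1}D_n\,df_n^{(k-1)}=dE_n-D_n\,d\nu_n,$$

and $D_n\,d\nu_n=0$ by (3). □

The next lemma is a special case of the doubling lemma of [20].

**Lemma 4.4.** *Let $Q\ge0$ be a function on $[0,\infty)$ and let $R>0$. Suppose that $Q(x)>0$ and that $RQ\le1/2$ on $[0,x+1]$. Then there is a $t\in[0,x+1]$ such that $L=Q(t)$ satisfies $L\ge Q(x)$, $|t-x|\le RL$, and $Q\le2L$ on $[t-RL,t+RL]\cap[0,\infty)$.*

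*Proof.* Start at $t=x$. Whenever some $t'\ge0$ has $|t'-t|\le RQ(t)$ and $Q(t')>2Q(t)$, move to $t'$. If $|t-x|\le RQ(t)$, then $|t'-x|\le2RQ(t)\le\min\{1,RQ(t')\}$. So the points stay in $[0,x+1]$, where $Q$ is bounded, and the process stops. □

**Lemma 4.5.** *The functional $\Phi_\xi$ has a unique minimizer $V_\xi$, which solves the obstacle problem on $\mathbb R$. Moreover $0<\kappa_k<\infty$ and $\kappa_1=3/8$.*

*Proof.* If $\Phi_\xi(V)\le\Phi_\xi(0)$, then $\|V^{(k)}\|_2\le2\|\xi\|_2$ and $\|V\|_1\le\|\xi\|_2^2/2$. Sobolev's inequality on unit intervals gives

$$\|V^{(j)}\|_\infty\le C(\|V\|_1+\|V^{(k)}\|_2),\qquad j<k.$$

Existence follows from the Arzelà–Ascoli theorem, Fatou's lemma and weak lower semicontinuity. The same bounds give $\kappa_k<\infty$. Uniqueness follows from strict convexity in $V^{(k)}$, which determines $V\in L_1$.

For $0\le\varphi\in C_c^\infty$, perturbing $V_\xi$ in the direction $\varphi$ gives

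$$\int(V_\xi^{(k)}+\xi)\varphi^{(k)}+\int\varphi\ge0,$$

with equality if $\varphi$ is supported in $\{V_\xi>0\}$. So $V_\xi$ solves the obstacle problem.

If $\kappa_k=0$, then by translation $V_\xi=0$ whenever $\|\xi\|_2\le1$. This would force $(-1)^k\xi^{(k)}\ge-1$ for all such $\xi$, which is false.

Finally let $k=1$, $\|\xi\|_2\le1$ and $V_\xi(0)>0$. On the component $(-a,b)$ of $\{V_\xi>0\}$ containing $0$, we have $V_\xi'+\xi=x+c$. The component is therefore bounded. Let $\phi=b/(a+b)$ on $(-a,0)$ and $\phi=-a/(a+b)$ on $(0,b)$. Then

$$V_\xi(0)=\int_{-a}^b\phi\,V_\xi'\le-\frac{ab}2+\Big(\frac{ab}{a+b}\Big)^{1/2}\le-\frac{ab}2+\frac{(ab)^{1/4}}{\sqrt2}\le\frac38.$$

Equality holds for $\xi=\operatorname{sign}(x)1_{[|x|\le1/2]}$. Indeed $V=\frac12(\frac12-|x|)_+(\frac32-|x|)$ solves the obstacle problem for this $\xi$, and so equals $V_\xi$ by Lemma 3.2(i). □

**Lemma 4.6.** *A1 holds almost surely.*

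*Proof.* For $k=1$ this is Marshall's lemma together with the Glivenko–Cantelli theorem. For $k\ge2$, almost surely $f_n\to f$ uniformly on $[c,\infty)$ for every $c>0$, by [4]. For the MLE, Scheffé's lemma finishes the proof.

For the LSE we must exclude escape of mass to $0$. Let $T$ be the last knot in $(0,\delta]$, or $0$ if there is none. The equality $D_n(T)=0$ and Chebyshev's integral inequality give $F_n(T)\le k\mathbb F_n(T)$. By (2), $f_n\le2^{k-1}f_n(\delta/2)$ on $(T,\delta]$. Hence $\limsup_nF_n(\delta)\le C\delta$ for every $\delta>0$. □

## 5. Appendix 2: the right endpoint of the support

Here we prove Proposition 2.5. Write $L=L_n$ and $m(s)=1-F(\alpha-s)$. By (4) and monotonicity of $f$, for small $s$,

$$s^k/C\le f(\alpha-s)\le Cs^{k-1},\qquad f(\alpha-2s)\le Cf(\alpha-s),$$

$$m(s)\le sf(\alpha-s),\qquad2m(s)\le m(2s)\le Cm(s).$$

Choose $R_n\to\infty$ with $R_n\le\log\log n$ and $r\equiv R_nL\to0$. Since $h_n=O(L)$,

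$$R_n^p\epsilon_n=o(L^{k+1/2})\qquad\text{for every fixed }p.\tag{17}$$

By A3 and (17), $\sup_{t\ge\alpha-3r}|W_n(t)|=o(L^{k+1})$. Hence $F_n-F=O(L^{k+1})$ on $[\alpha-3r,\alpha]$. By Lemma 4.1(ii), there is an $\ell\ge1$ such that every open subinterval of $[\alpha-3r,\alpha]$ of length $\ell L$ contains a knot. We may assume $M\ge k\ell$.

If $k=1$, choose a knot $T\in[\alpha-(M+\ell)L,\alpha-ML]$. On $[T,\infty)$, $F_n$ is the least concave majorant of the restriction of $\mathbb F_n$, and $F+\sup_{[T,\infty)}|W_n|$ is another concave majorant. So $0\le E_n\le2\sup_{[T,\infty)}|W_n|=o(L^2)$ there. From now on $k\ge2$.

*An energy inequality.* Let $t_n=\alpha-r$. Proposition 2.4(a) applies with $\xi=0$. Its proof shows that on $[t_n,t_n+L]$,

$$u_n=O(L^k),\qquad c_nD_n^{(j)}=o(L^{2k-j})\quad(j<k).\tag{18}$$

Let $\chi$ increase smoothly from $0$ to $1$ on $[t_n,t_n+L]$, with $\chi^{(i)}=O(L^{-i})$, and be constant on either side. By Taylor's formula, $(\chi D_n)(t)=\int e_t\,d(\chi D_n)^{(k-1)}$. Integrate this against $\nu_n-\mu$ and use (3):

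$$\int u_n\,d(\chi D_n)^{(k-1)}=-\int\chi D_n\,d\mu\le0.$$

Leibniz's rule and (18) now give

$$\int\chi u_nw_n\,dE_n\le o(L^{2k+1})/c_n.\tag{19}$$

*The empirical term.* Following a standard device for likelihoods (see [21]), put $\psi=2u_n/(f+f_n)$, so that $|\psi|\le2$. We claim that for every monotone $g$ with $0\le g\le1$ on $[t_n,\infty)$,

$$\Big|\int g\chi\psi\,dW_n\Big|\le C\rho_n,\qquad\rho_n\equiv\epsilon_nr^{(k+1)/2}+n^{-1}\log^2n.\tag{20}$$

Split $(t_n,\alpha)$ into blocks $B=(\alpha-2s,\alpha-s]$, where $s=2^{-i}r$ and $i\ge1$. The blocks with $m(s)<n^{-1}\log n$ together have $F$-mass and $\mathbb F_n$-mass $O(n^{-1}\log n)$, by A3. There are $O(\log n)$ other blocks.

On such a block let $\|\cdot\|_B$ denote supremum plus total variation, which is a submultiplicative norm. Lemma 4.1(i) gives $\|u_n\|_B\le Cr^{k+1}/s$. By monotonicity,

$$\|1/(f+f_n)\|_B\le2/f(\alpha-s)\le2s/m(s).$$

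Also $\psi=2-4f/(f+f_n)$ and $\|f\|_B\le Cf(\alpha-s)$. Together these give

$$\|\psi\|_B\le C\min\{1,r^{k+1}/m(s)\}.$$

By integration by parts and A3, the block contributes at most

$$C\{\epsilon_nm(s)^{1/2}+n^{-1}\log n\}\min\{1,r^{k+1}/m(s)\}.$$

Since $m(2s)\ge2m(s)$, summing over the blocks proves (20). Because $k\ge2$, (17) and $n^{-1}\log n=O(L^{2k+1})$ imply

$$R_n^{k-1}\rho_n=o(L^{k+2}).\tag{21}$$

*The MLE.* Where $f_n>0$ we have $u_n/f_n\le\psi$. Therefore

$$\int\chi u_nw_n\,dE_n\ge\int\chi u_n\,dx-\int\chi\psi\,d\mathbb F_n=\int\frac{\chi u_n^2}{f+f_n}\,dx-\int\chi\psi\,dW_n.$$

By (19)–(21),

$$\int\frac{\chi u_n^2}{f+f_n}\le\frac{o(L^{2k+1})}{f(t_n)}+o(L^{k+2}).$$

Let $t=\alpha-ML$. Both $f$ and $f_n$ are densities, so

$$\int_t^\infty(f+f_n)=2m(ML)+O(L^{k+1})=O(Lf(t)).$$

Also $f(t)\le f(t_n)$ and $f(t)=O(L^{k-1})$. The Cauchy–Schwarz inequality now gives $\int_t^\infty|u_n|=o(L^{k+1})$. For $t'\ge t$ we have $|E_n(t')|\le\int_{t'}^\infty|u_n|+|W_n(t')|$, and the assertion follows.

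*The LSE.* Here $u_n=\psi\,(f+f_n)/2$. The function $f+f_n$ is monotone, and it is $O(r^{k-1})$ on $[t_n,\infty)$ by (18). So (19)–(21) give

$$\int\chi u_n^2\le\int\chi u_n\,dW_n+o(L^{2k+1})=o(L^{2k+1}).$$

On $K=[\alpha-ML,\alpha+L]$ we therefore have $\int_K|u_n|=o(L^{k+1})$, and $E_n=D_n^{(k-1)}$ has oscillation $o(L^{k+1})$. Since $K$ contains $k$ knots, Lemma 4.2 gives

$$\sup_K|D_n^{(j)}|=o(L^{2k-j}),\qquad j<k.\tag{22}$$

It remains to show that $\int_\alpha^\infty f_n=o(L^{k+1})$. Let $T$ be the largest knot. If $T\le\alpha+L$, this follows from the bound on $\int_K|u_n|$. Otherwise, as there are no observations beyond $\alpha$, Taylor's formula and Chebyshev's integral inequality give

$$0=D_n(T)\ge\sum_{j<k}D_n^{(j)}(\alpha)\frac{(T-\alpha)^j}{j!}+\frac{(T-\alpha)^{k-1}}{k!}\int_\alpha^Tf_n.$$

By (22) and $T-\alpha>L$, we conclude that $\int_\alpha^\infty f_n=\int_\alpha^Tf_n=o(L^{k+1})$. This proves Proposition 2.5, and with it Theorem 2.1 under H2. □

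## References

[1] Balabdaoui, F., Foucart, S. and Wellner, J. A. (2013). On the Hermite spline conjecture and its connection to $k$-monotone densities. arXiv:1301.3190.

[2] Balabdaoui, F. and Wellner, J. A. (2007). A Kiefer–Wolfowitz theorem for convex densities. *IMS Lecture Notes Monogr. Ser.* **55** 1–31.

[3] Balabdaoui, F. and Wellner, J. A. (2007). Estimation of a $k$-monotone density: limit distribution theory and the spline connection. *Ann. Statist.* **35** 2536–2564.

[4] Balabdaoui, F. and Wellner, J. A. (2010). Estimation of a $k$-monotone density: characterizations, consistency and minimax lower bounds. *Statist. Neerl.* **64** 45–70.

[5] Banerjee, M. and Samworth, R. J. (2018). A conversation with Jon Wellner. *Statist. Sci.* **33** 633–651.

[6] Bernis, F. (1984). Compactness of the support for some nonlinear elliptic problems of arbitrary order in dimension $N$. *Comm. Partial Differential Equations* **9** 271–312.

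[7] Csáki, E. (1977). The law of the iterated logarithm for normalized empirical distribution function. *Z. Wahrsch. Verw. Gebiete* **38** 147–167.

[8] Deheuvels, P. and Mason, D. M. (1992). Functional laws of the iterated logarithm for the increments of empirical and quantile processes. *Ann. Probab.* **20** 1248–1287.

[9] Dümbgen, L. and Rufibach, K. (2009). Maximum likelihood estimation of a log-concave density and its distribution function: basic properties and uniform consistency. *Bernoulli* **15** 40–68.

[10] Dümbgen, L., Rufibach, K. and Wellner, J. A. (2007). Marshall's lemma for convex density estimation. *IMS Lecture Notes Monogr. Ser.* **55** 101–107.

[11] Durot, C. and Lopuhaä, H. P. (2014). A Kiefer–Wolfowitz type of result in a general setting, with an application to smooth monotone estimation. *Electron. J. Stat.* **8** 2479–2513.

[12] Durot, C. and Tocquet, A.-S. (2003). On the distance between the empirical process and its concave majorant in a monotone regression framework. *Ann. Inst. H. Poincaré Probab. Statist.* **39** 217–240.

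[13] Gao, F. and Wellner, J. A. (2009). On the rate of convergence of the maximum likelihood estimator of a $k$-monotone density. *Sci. China Ser. A* **52** 1525–1538.

[14] Gidas, B. and Spruck, J. (1981). A priori bounds for positive solutions of nonlinear elliptic equations. *Comm. Partial Differential Equations* **6** 883–901.

[15] Groeneboom, P., Jongbloed, G. and Wellner, J. A. (2001). A canonical process for estimation of convex functions: the "invelope" of integrated Brownian motion $+t^4$. *Ann. Statist.* **29** 1620–1652.

[16] Groeneboom, P., Jongbloed, G. and Wellner, J. A. (2001). Estimation of a convex function: characterizations and asymptotic theory. *Ann. Statist.* **29** 1653–1698.

[17] Kiefer, J. and Wolfowitz, J. (1976). Asymptotically minimax estimation of concave and convex distribution functions. *Z. Wahrsch. Verw. Gebiete* **34** 73–85.

[18] Lebair, T. M. and Shen, J. (2015). Uniform Lipschitz property of nonnegative derivative constrained B-splines and applications to shape constrained estimation. arXiv:1510.05314.

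[19] Mason, D. M. (2004). A uniform functional law of the logarithm for the local empirical process. *Ann. Probab.* **32** 1391–1418.

[20] Poláčik, P., Quittner, P. and Souplet, P. (2007). Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. *Duke Math. J.* **139** 555–579.

[21] van de Geer, S. (2000). *Empirical Processes in M-Estimation*. Cambridge Univ. Press.
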